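\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{examples}[thm]{Examples}
\newtheorem{remark}[thm]{Remark}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\H{{\mathcal H}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}

\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\vol}{\operatorname{vol}}

\numberwithin{equation}{section}

\begin{document}

\title[Phase transitions of Hecke algebras]{Phase transitions of Hecke
algebras\\ and bundles of Choquet simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which phase transitions can occur in the dynamical systems that
Bost and Connes associate to Hecke pairs. Every proper bundle of metrisable
Choquet simplices is, away from $\beta=1$, the bundle of KMS states on the
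reduced Hecke $C^*$-algebra of a finitely generated pair. In particular, the
possible sets of inverse temperatures are exactly the closed sets containing $1$.
\end{abstract}

\maketitle

A group $\Gamma$ and a subgroup $M$ form a Hecke pair if every double coset
$M\gamma M$ contains only finitely many left cosets and finitely many right
cosets. These two numbers need not agree, and Bost and Connes observed that
their ratio defines a time evolution $\sigma$ on the Hecke algebra
$\H(\Gamma,M)$ and on its reduced $C^*$-algebra $C_r^*(\Gamma,M)$. For the pair
$(\Q\rtimes\Q_+^*,\Z)$ they discovered a phase transition: there is a single
KMS$_\beta$ state for $0<\beta\leq1$, and an infinite-dimensional simplex of them
for $\beta>1$ \cite{BC}. The KMS states have since been computed for other
arithmetic pairs \cite{LvF,LLN}, and these systems have motivated much of the
general theory of Hecke $C^*$-algebras \cite{H,LR,Tz,KLQ}.

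It is natural to ask how much of this behaviour belongs to arithmetic and how
much to Hecke pairs as such. There is no freedom in the choice of $\sigma$, and
there is always a KMS$_1$ state \cite[Proposition~4]{BC}. Here we show that,
away from $\beta=1$, the group structure imposes no restriction at all. Our main
Theorem~\ref{main} implies that for every flow on a separable unital
$C^*$-algebra there is a Hecke pair, with $\Gamma$ finitely generated, whose
reduced $C^*$-algebra has the same simplex of KMS$_\beta$ states for every
$\beta\neq1$. We also find all the possible sets of inverse temperatures, for
both the reduced and the full Hecke $C^*$-algebra (Corollary~\ref{spectra}).

The idea comes from a theorem of Larsen and Raeburn \cite{LR}. For a family of
pairs directed by Ore semigroups, they proved that Hall's category of
representations generated by their $M$-fixed vectors \cite{H} exhausts the
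representations of a locally compact completion of $\Gamma$. We work with the
representations which are left over when this fails. If the compact open
subgroup is normalised by an element which scales a measure, then that measure
can only see the left-over part, and it turns out that this part can be
prescribed.

In \S\ref{dim} we encode a bundle of simplices by the invariant measures on a
totally disconnected space $Z$. In \S\ref{lin} we embed $Z$ in the dual of a
locally compact abelian group, in such a way that every other character has a
conjugate which annihilates a fixed compact open subgroup. This is the key step.
In \S\ref{mainsec} we supply a modular function and prove the main theorem, and in
\S\ref{exs} we give a version for semi-direct products $N\rtimes Q$ with $N$
abelian and $M\subset N$.

For general flows, realisation theorems of this kind go back to Bratteli,
Elliott, Herman and Kishimoto \cite{BEH,BEK}, and the ordered groups in
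\S\ref{dim} are modelled on theirs and on those of Elliott and Thomsen
\cite{ET}. The closest earlier result is that of Christensen and Vaes \cite{CV},
who realise closed sets of temperatures using cocycles for group actions on
compact spaces. In these theorems the flow is part of the data to be constructed,
whereas we may only choose a group and a subgroup. We also use a construction
of Dobbertin \cite{D} (see also \cite{Kr}), an embedding trick of B.~H.~Neumann
and H.~Neumann \cite{NN}, and a variant of Suzuki's non-discrete $C^*$-simple
groups \cite{Su}. Our method has two limitations: it does not prescribe the
simplex at $\beta=1$, and the pairs it produces are not amenable.

\subsection*{Conventions}

Let $G$ be a locally compact group. We write $\lambda_g$ for the canonical
unitary multipliers of its $C^*$-algebras. For a compact open subgroup $U$, we
write $p_U$ for the average of $\lambda$ over $U$, and set
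$|g|:=\vol(gUg^{-1})/\vol(U)$; this does not depend on $U$. If $\Gamma$ is dense
in $G$ and $M=\Gamma\cap U$, then $(\Gamma,M)$ is a Hecke pair, with
\[
\H(\Gamma,M)\cong p_UC_c(G)p_U\quad\text{and}\quad
C_r^*(\Gamma,M)\cong p_UC_r^*(G)p_U.
\]
Every Hecke pair arises this way after dividing by the normal core of $M$
\cite{Tz,KLQ}. By the full Hecke $C^*$-algebra we mean $p_UC^*(G)p_U$. The time
evolution on these corners is the restriction of
$\sigma_t(\lambda_g)=|g|^{it}\lambda_g$. A KMS$_\beta$ state is a
$\sigma$-invariant state $\phi$ such that $\phi(ab)=\phi(b\sigma_{i\beta}(a))$ for
$a,b$ in a dense invariant $*$-subalgebra of entire elements.

A \emph{simplex bundle} is a closed subset $\cS$ of $\R\times C$, where $C$ is a
metrisable compact convex set, such that each fibre $\cS_\beta\subset C$ is
empty or a Choquet simplex. For any flow on a separable unital $C^*$-algebra,
the pairs $(\beta,\phi)$ in which $\phi$ is a KMS$_\beta$ state form a simplex
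bundle \cite[5.3.23 and 5.3.30]{BR}, which we call the \emph{KMS bundle}. Two bundles
are \emph{isomorphic over} $J\subset\R$ if there is a homeomorphism between
their parts over $J$ which preserves $\beta$ and is affine on fibres. We need
three facts about the space $\Aff(C)$ of continuous real affine functions
\cite{A}: its states are point evaluations, the restrictions of its elements are
dense in $\Aff(C')$ for each closed convex $C'\subset C$, and it has the Riesz
interpolation property when $C$ is a simplex.

\section{Simplex bundles as invariant measures}\label{dim}

Throughout this section, $\Sigma$ is a closed subset of $(0,1]\times C$ whose
fibres $\Sigma_r$ are empty or Choquet simplices. We put $\Sigma_r=\emptyset$ for
$r>1$, and write $t$ for the first coordinate on $\Sigma$.

Fix a countable dense subset of $\Aff(C)$ containing $1$. Let $\mathcal C$ be the
$\Q[t,t^{-1}]$-module generated by the functions $(t,c)\mapsto h(t)a(c)$ on
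$\Sigma$, where $a$ is in this subset and $h\in C_c((0,1])$ is piecewise linear
with rational data. Let $D$ be the countable module of pairs $x=(R_x,f_x)$ such that
\[
R_x\in\Q[t,t^{-1}]\quad\text{and}\quad f_x\in R_x(t)+\mathcal C\subset C(\Sigma,\R).
\]
We view a Laurent polynomial $R$ as the element $(R,R(t))$. We order $D$ by
declaring that $x>0$ when $f_x$ is strictly positive on $\Sigma$ and $R_x(t)>0$
for all small $t>0$. Multiplication by $t$ is an order automorphism. The function $f_x$
agrees with $R_x(t)$ for small $t$, and the rest of $\Sigma$ is compact, so for
all large integers $N$ we have
\begin{equation}\label{bounds}
-Nt^{-N}<x<Nt^{-N},\qquad\text{and}\qquad N^{-1}t^N<x\ \text{ if }x>0.
\end{equation}

\begin{lem}\label{states}
The ordered group $D$ has the Riesz interpolation property. For $r>0$, the
formula $\ell(x)=f_x(r,c)$ gives a bijection between the points $c\in\Sigma_r$
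and the positive homomorphisms $\ell:D\to\R$ such that $\ell(1)=1$ and
$\ell(tx)=r\ell(x)$.
\end{lem}

\begin{proof}
Suppose $x_1,x_2\leq y_1,y_2$. We may assume that all four inequalities are
strict. Laurent polynomials are totally ordered by their behaviour near $0$, so
there are $R\in\Q[t,t^{-1}]$ and $\epsilon>0$ such that $R_{x_i}<R<R_{y_j}$ and
$f_{x_i}<R<f_{y_j}$ wherever $t<\epsilon$. For each $r\in[\epsilon/2,1]$,
interpolation in $\Aff(\Sigma_r)$ gives $a$ in our dense set such that
$f_{x_i}<a<f_{y_j}$ on $\Sigma_r$. By compactness this persists on nearby fibres.
Patching with a finite rational piecewise linear partition of unity gives a function
\[
f=h_0R+\sum_{k\geq1}h_ka_k=R+\sum_{k\geq1}h_k(a_k-R)\in R+\mathcal C
\]
such that $x_i<(R,f)<y_j$.

Now let $\ell$ be as in the statement, so that $\ell(R)=R(r)$ for Laurent
polynomials $R$. We claim that $\ell(x)\geq0$ whenever $f_x>0$ on $\Sigma_r$.
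Choose a rational $\delta\in(0,r/2)$ such that $f_x>0$ where $|t-r|\leq2\delta$,
and choose $N$ such that $x+N\delta^2t^{-N}>0$. For rational $r'$ with
$|r'-r|<\delta$ we then have $x+N(t-r')^2t^{-N}>0$, and hence
$\ell(x)\geq-N(r-r')^2r^{-N}$. Letting $r'\to r$ proves the claim.

Taking $x=-1$ shows that $\Sigma_r\neq\emptyset$. The claim also implies that
$|\ell(x)|\leq\sup_{\Sigma_r}|f_x|$. The functions $f_x|_{\Sigma_r}$ are dense in
$\Aff(\Sigma_r)$, so $\ell$ defines a state of $\Aff(\Sigma_r)$, which is evaluation at
a unique point. The converse is clear.
\end{proof}

Interpolation implies that any two decompositions of an element into positive
summands have a common refinement \cite[Proposition~2.1]{G}. We use this to turn $D$ into a
space, as in \cite{D}.

\begin{lem}\label{space}
There are a totally disconnected compact metrisable space $Z_0$ and a finitely
additive $D$-valued function $d$ on the compact open subsets of
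$Z:=Z_0\times\Z$ with the following properties, in which $s(z,j):=(z,j+1)$.
\begin{itemize}
\item[(a)] $d(Z_0\times\{0\})=1$, $d(sB)=td(B)$, and $d(B)>0$ for $B\neq\emptyset$.
\item[(b)] If $0\leq x\leq d(B)$, then $x=d(B')$ for some compact open $B'\subset B$.
\item[(c)] If $d(B)=d(B')$, there is a $d$-preserving homeomorphism of $B$ onto $B'$.
\end{itemize}
\end{lem}

\begin{proof}
We choose successively finer finite decompositions $1=\sum_{a\in I_n}x_a$ with
$x_a>0$. Given $m\leq n$, $a\in I_m$ and $0\leq y\leq x_a$, refinement allows us
to choose $I_{n+1}$ so that $y$ is the sum of some of the terms which refine
$x_a$. There are only countably many such requirements, so we can meet them all.
Let $Z_0=\varprojlim I_n$, give the cylinder over $a$ the value $x_a$, and extend
to $Z$ using (a). Then (b) holds for cylinders, and by refinement for their
finite unions. If $d(B)=d(B')$, then by (b) every finite clopen partition of
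either set is matched by a partition of the other with the same values of $d$.
A back-and-forth argument now gives (c).
\end{proof}

We call the sets $Z_j:=Z_0\times\{j\}$ \emph{cells}. We cut $Z_0$ into three
clopen sets $P_{0,1},P_{0,2},P_{0,3}$ with $d(P_{0,i})=1/3$, and call the sets
$P_{j,i}:=s^jP_{0,i}$ \emph{parts}. We shall repeatedly use that $t^k<2t^j$ for
$k\geq j$, and that by (b) a compact open set can be cut into any number of
pieces with equal values of $d$. A homeomorphism \emph{exchanges} two disjoint sets if it
maps each onto the other and fixes all other points. By (c), any two disjoint compact open
sets with the same value of $d$ are exchanged by a $d$-preserving involution.

\begin{lem}\label{group}
There is a group $\Lambda$ of $d$-preserving homeomorphisms of $Z$ such that any
two disjoint compact open sets $B,B'$ with $d(B)=d(B')$ are exchanged by an
element of $\Lambda$. We can take $\Lambda$ to be generated by the
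$\langle s\rangle$-conjugates of three compactly supported involutions and of one homeomorphism
which preserves every part.
\end{lem}

\begin{proof}
For each pair $B,B'$ lying in a single part of $Z_0$, choose a $d$-preserving
involution which exchanges them, and let $\{c_1,c_2,\dots\}$ be the group these
involutions generate. Each such pair is exchanged by a commutator. Indeed, cut
$B$ and $B'$ into halves $B_1,B_2$ and $B_1',B_2'$. If $a$ exchanges $B_1$ and
$B_1'$, and $b$ is the product of exchanges of $B_1,B_2$ and of $B_1',B_2'$, then
$aba^{-1}b^{-1}$ exchanges $B$ and $B'$.

Let $h$ act on the cell $Z_{2^n}$ as a copy of $c_n$, for each $n\geq1$, and
trivially elsewhere. For $m\neq n$, the only cell on which both
$s^{-2^m}hs^{2^m}$ and $s^{-2^n}hs^{2^n}$ can act nontrivially is $Z_0$, so their
commutator is $[c_m,c_n]$. Thus the conjugates of $h$ provide all the required
exchanges within a single part. It follows that if $A,A'$ lie in one part and
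$d(A)\leq d(A')$, we can move $A$ into $A'$ without disturbing other parts:
choose $A''\subset A'$ with $d(A'')=d(A)$, and exchange $A\setminus A''$ with
$A''\setminus A$.

Define the successor $P'$ of a part $P$ by $P_{j,2}'=P_{j,3}'=P_{j,1}$ and
$P_{j,1}'=P_{j-1,1}$. For each of the three parts $P$ of $Z_0$, choose a
$d$-preserving involution which exchanges one half of $P$ with a subset of $P'$.
Let $\Lambda$ be generated by the conjugates of these involutions and of $h$.

Suppose $A\subset\bigcup_{j\leq k}Z_j$ is compact open with $d(A)\leq t^k/12$,
and let $P$ be a part of $Z_j$ with $j\leq k$. Then $d(A)\leq d(P)/2$ and
$d(A)+d(P)/2\leq d(P')$. So we can move $A\cap P$ into the chosen half of $P$,
move $A\cap P'$ off the chosen subset of $P'$, and apply the involution. This
empties $A\cap P$ into $P'$. Repeating the process carries $A$ into a single part.

Finally, given $B$ and $B'$, refinement reduces us to the case in which
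$B\subset Z_j$ and $B'\subset Z_k$ with $j\leq k$. After cutting both into $24$
equal pieces, we may assume that $d(B\cup B')\leq t^k/12$. We carry $B\cup B'$ into
one part, exchange the two sets there, and carry them back.
\end{proof}

\begin{cor}\label{measures}
For $r>0$, the formula $m(B)=f_{d(B)}(r,c)$ gives a bijection between $\Sigma_r$
and the $\Lambda$-invariant Radon measures $m$ on $Z$ such that $m(Z_0)=1$ and
$m(sB)=rm(B)$. The group $\Lambda$ has a dense orbit in $Z$.
\end{cor}

\begin{proof}
If $d(B)=d(B')$, then exchanging $B\setminus B'$ and $B'\setminus B$ shows that
$m(B)=m(B')$. By (\ref{bounds}), every $x\geq0$ is dominated by
$d(Z_{-2N}\cup\dots\cup Z_{-N})$ for some $N$, and hence is a value of $d$. So
$m=\ell\circ d$ for a homomorphism $\ell$ as in Lemma~\ref{states}, and
conversely each such $\ell$ gives a measure. By (\ref{bounds}) again, any two
nonempty open sets contain nonempty compact open sets with the same value of
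$d$. Thus $\Lambda$ is topologically transitive, and Baire's theorem gives a
dense orbit.
\end{proof}

\section{The linearised system}\label{lin}

We now replace $Z$ by a group. Suppose $V$ is a locally compact abelian group
with a compact open subgroup $L$, and $\Lambda$ is a countable group of
automorphisms of $V$ normalised by an automorphism $u$. We write
$\deg:\Lambda\rtimes_u\Z\to\Z$ for the quotient map, let $\Lambda\rtimes\Z$ act on
$W:=\widehat V$ by duality, and put $X:=L^\perp$. A measure $m$ on $X$ is
\emph{$\gamma$-conformal} if
\begin{equation}\label{conformal}
m(gB)=2^{-\gamma\deg g}\,m(B)
\end{equation}
for all $g\in\Lambda\rtimes\Z$ and all Borel sets $B\subset X\cap g^{-1}X$.

\begin{thm}\label{linear}
For every simplex bundle $\cT$ there is such a system $(V,L,\Lambda,u)$, with $V$
totally disconnected and of exponent $2$, which has the following properties.
\begin{itemize}
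\item[(a)] The group $\Lambda\rtimes\Z$ is finitely generated and preserves Haar
measure, and $V$ has a dense finitely generated $\Lambda\rtimes\Z$-submodule $V_c$.
\item[(b)] The $\gamma$-conformal probability measures form a bundle which is
isomorphic to $\cT$ over $\R\setminus\{0\}$.
\item[(c)] For $\gamma\neq0$, each of these measures extends to a Radon measure on
$W$ which satisfies \textup{(\ref{conformal})} for all Borel sets $B$.
\end{itemize}
\end{thm}

The rest of this section is devoted to the proof. We start with the space $Z$
and the group $\Lambda$ of \S\ref{dim}. Let $E_j\cong\F_2^2$ be the group of
functions $Z_j\to\F_2$ which are constant on each part and are nonzero on an even
number of parts. We define
\[
V:=\{f\in C(Z,\F_2):f|_{Z_j}\in E_j\text{ for all but finitely many }j\},
\]
and topologise $V$ so that $K:=\prod_jE_j$ is a compact open subgroup. The
countable group $V_c:=C_c(Z,\F_2)$ is dense in $V$. Both $\Lambda$ and $s$ act
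continuously on $V$, and they preserve Haar measure because each generator
either has order two or preserves $K$. Notice in particular that $sK=K$. We take
$L:=\prod_{j\neq0}E_j$.

A character of $V_c$ is a finitely additive $\F_2$-valued function $\xi$ on the
compact open subsets of $Z$; we call a set \emph{odd} or \emph{even} according to
its value. A cell is \emph{balanced} if its three parts have the same parity,
that is, if $\xi$ annihilates $E_j$. Thus $W$ consists of the $\xi$ for which
almost all cells are balanced, $K^\perp$ of those for which all cells are
balanced, and $X$ of those for which all cells other than $Z_0$ are balanced.
For a point mass $\delta_z$, the only unbalanced cell is the one containing $z$.
So $z\mapsto\delta_z$ identifies $Z$ with a closed invariant subset of $W$ which
misses $K^\perp$ and meets $X$ in $Z_0$.

\begin{lem}\label{orbits}
We have $W\setminus Z=\Lambda K^\perp$.
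\end{lem}

\begin{proof}
Say that $\xi$ \emph{charges} a part if the part has an odd subset. Suppose that
$\xi$ charges $P\subset Z_j$, and that $\tilde P\subset Z_i$ is a different part with
$i\leq j$. We claim that an element of $\Lambda$ supported in $P\cup\tilde P$
changes the parities of both $P$ and $\tilde P$. Cut an odd set $B\subset P$ into
halves $B_1,B_2$; these have different parities. Since
$d(B_1)\leq t^j/6\leq t^i/3$, there is $B'\subset\tilde P$ with $d(B')=d(B_1)$.
Exchanging $B'$ with the half whose parity differs from its own proves the claim.
We call this \emph{flipping} $(P,\tilde P)$.

Now let $\xi\in W\setminus Z$ be nonzero. There are two disjoint odd sets: otherwise
each finite clopen partition of a large compact open set has exactly one
odd piece, and $\xi$ is a point mass. Choose $n$ so that
$Y:=\bigcup_{|j|\leq n}Z_j$ contains two disjoint odd sets and all the unbalanced
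cells. These properties are preserved by elements of $\Lambda$ supported in $Y$.
Write $P_i$ for $P_{-n,i}$.

We first flip $(P,P_1)$ for each odd part $P$ of $Y\setminus Z_{-n}$. If $Z_{-n}$
now has exactly two odd parts, we flip them. Then either $\xi$ has been moved into
$K^\perp$, or $Y$ has exactly one odd part, which we may take to be $P_1$. In the
second case we make $P_2$ and $P_3$ odd, as follows. If $\xi$ charges one of
them, we flip the two of them. If it charges a part $P$ of $Y\setminus Z_{-n}$,
we flip $(P,P_2)$, which makes $P$ odd, and then flip $(P,P_3)$. Otherwise $\xi$
vanishes on $Y\setminus P_1$, so $P_1$ contains two disjoint odd sets. We exchange
one with a subset of $P_2$ and the other with a subset of $P_3$. In each case
every cell is now balanced.
\end{proof}

Thus the representations of $V\rtimes\Lambda$ with no $K$-fixed vectors are
precisely the representations of $C_0(Z)\rtimes\Lambda$. For measures we obtain:

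\begin{cor}\label{onesided}
Let $r>0$ with $r\neq1$. The probability measures $m$ on $X$ such that
$m(gB)=r^{\deg g}m(B)$ for $g\in\Lambda\rtimes_s\Z$ and $B\subset X\cap g^{-1}X$
are the restrictions to $Z_0$ of the measures in Corollary~\ref{measures}.
\end{cor}

\begin{proof}
Since $sK^\perp=K^\perp\subset X$ and $r\neq1$, we have $m(K^\perp)=0$. Hence
$m(X\cap gK^\perp)=0$ for each $g$ in the countable group $\Lambda$, and by
Lemma~\ref{orbits}, $m$ is concentrated on $Z_0$. Extend $m$ to $Z$ by setting
$m(s^jB)=r^jm(B)$. If $g\in\Lambda$ and $B\subset Z_j\cap g^{-1}Z_k$, then applying
the hypothesis to $s^{-k}gs^j$ gives $m(gB)=m(B)$. So the extension is
$\Lambda$-invariant. The converse is clear.
\end{proof}

We also need to know that $V_c$ is finitely generated. If $B$ is a compact open subset of a part
$P$, let $g_1,g_2\in\Lambda$ exchange the two halves of $B$ with one and the same
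subset of another part in that cell. Then $1_B=g_11_P+g_21_P$. Any compact open
subset of $\bigcup_{k\geq j}Z_k$ can be cut into pieces which $\Lambda$ moves into
$P_{j,1}$. Hence
\begin{equation}\label{span}
\textstyle C_c\big(\bigcup_{k\geq j}Z_k,\F_2\big)\subset
\operatorname{span}\Lambda1_{P_{j,1}}\quad\text{for every }j,
\end{equation}
and $1_{P_{0,1}}$ generates $V_c$ as a module over $\Lambda\rtimes\Z$.

\begin{proof}[Proof of Theorem~\ref{linear}]
We apply the construction to the two sets
\[
\Sigma_\pm:=\{(2^{-|\gamma|},c):(\gamma,c)\in\cT,\ \pm\gamma\geq0\},
\]
and decorate the resulting objects with the corresponding signs. We put
$V=V_+\times V_-$, $L=L_+\times L_-$, $V_c=V_{c,+}\times V_{c,-}$ and
$u=(s_+,s_-^{-1})$. To rule out unwanted product measures, we use the shears
\[
\theta(f,\eta):(\xi_+,\xi_-)\mapsto(\xi_++\langle\xi_-,f\rangle\eta,\ \xi_-)
\quad\text{for $f\in V_{c,-}$ and $\eta\in W_+$}.
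\]
These are involutions which depend additively on $f$ and on $\eta$, and their
duals preserve $V_c$. Choose $z\in Z_+$ with dense $\Lambda_+$-orbit, and let
$\Lambda$ be generated by $\Lambda_+$, $\Lambda_-$ and the $\langle u\rangle$-conjugates of
$\theta(1_{P_{0,1}},\delta_z)$. Then (a) holds.

The conjugates in question are the shears $\theta(1_{P_{-j,1}},\delta_{s^jz})$. The
elements of $V_+$ are continuous functions, so the point masses along a dense
orbit span a dense subgroup of $W_+$. Conjugating by $\Lambda_+\times\Lambda_-$
and using (\ref{span}), we see that for each $f\in V_{c,-}$ the subgroup
$\{\eta:\theta(f,\eta)\in\Lambda\}$ is dense in $W_+$.

Let $m$ be a $\gamma$-conformal probability measure with $\gamma\neq0$. The sets
$\{\xi_-=0\}$ and $\{\xi_-\neq0\}$ are invariant, so we can treat them
separately. On the first, Corollary~\ref{onesided} applies to $X_+$ with
$r=2^{-\gamma}$. The second is the union of the clopen sets
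$\{\langle\xi_-,f\rangle=1\}$. On each of these, $m$ is invariant under translation by
a dense subgroup of the compact group $X_+$, and hence by all of $X_+$. So on
$\{\xi_-\neq0\}$ the measure $m$ is the product of Haar measure on $X_+$ and a
measure $m_-$ on $X_-$. Applying (\ref{conformal}) to the sets $K_+^\perp\times B$
shows that Corollary~\ref{onesided} applies to $m_-$ with $r=2^{\gamma}$.

There are no such measures when $r>1$. Thus for $\gamma>0$, $m$ is the
restriction of $m_+\times\delta_0$, where $m_+$ is the measure on $Z_+$ attached
by Corollary~\ref{measures} to a point of $\cT_\gamma$. For $\gamma<0$, $m$ is the
restriction of the product of Haar measure on $W_+$ and the measure on $Z_-$
attached to a point of $\cT_\gamma$. Conversely, these product measures satisfy
(\ref{conformal}) on all of $W$ for each generator of $\Lambda\rtimes\Z$. This
proves (c), and gives affine bijections on the fibres. The formula in
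Corollary~\ref{measures} shows that they combine to give a continuous map. Since
the part of $\cT$ over a compact interval is compact, this map is a homeomorphism.
\end{proof}

\section{The main theorem}\label{mainsec}

\begin{thm}\label{main}
For every simplex bundle $\cS$ there is a Hecke pair $(\Gamma,M)$, with $\Gamma$
finitely generated, such that the KMS bundle of $(C_r^*(\Gamma,M),\sigma)$ is
isomorphic to $\cS$ over $\R\setminus\{1\}$.
\end{thm}

Let $(V,L,\Lambda,u)$ be the system which Theorem~\ref{linear} gives for
$\cT:=\{(\beta-1,c):(\beta,c)\in\cS\}$. The group $V\rtimes(\Lambda\rtimes\Z)$ is
unimodular, and its action on $W$ has large stabilisers. We deal with both
difficulties by enlarging $\Lambda$ along the lines of \cite{Su}.

Let $H$ be generated by $\Lambda$ and elements $x_j,y_j$ for $j\in\Z$, subject to
the relations that $x_j^2=e$ and that $x_j$ commutes with $\Lambda$ and with $x_k,y_k$
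for all $k<j$. The subgroups $H_n:=\langle\Lambda,x_j,y_j:j\leq n\rangle$ satisfy
\[
H_n=B_n*\langle y_n\rangle,\quad\text{where }B_n:=H_{n-1}\times\langle x_n\rangle.
\]
Let $U_n$ be the compact group $\prod_{j>n}\langle x_j\rangle$. Then $H_n\times U_n$
is open in $H_{n+1}\times U_{n+1}$, and the union $\overline H$ is a locally
compact group in which $H$ is dense. We let $\overline H$ act on $V$ through the
retraction onto $\Lambda$, and extend conjugation by $u$ to $\overline H$ by
$x_j\mapsto x_{j-1}$ and $y_j\mapsto y_{j-1}$. Now we define
\[
Q:=\overline H\rtimes\Z,\quad G:=V\rtimes Q,\quad
\Gamma:=V_c\rtimes(H\rtimes\Z),\quad M:=\Gamma\cap(L\times U_0).
\]
The group $\Gamma$ is dense in $G$. It is generated by $x_0$, $y_0$ and
$V_c\rtimes(\Lambda\rtimes\Z)$, and hence is finitely generated. Each element of
$\overline H$ centralises some $U_n$, and $uU_nu^{-1}=U_{n-1}$, so
$|g|=2^{\deg g}$ for all $g\in G$.

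We identify $A:=C_r^*(G)$ with $C_0(W)\rtimes_rQ$, and for $n\geq0$ we write
$q_n:=p_{U_n}$ and $p_n:=1_Xq_n$. The projections $p_n$ increase, and
$C_r^*(\Gamma,M)=p_0Ap_0$. This corner contains a copy $C(X)q_0$ of $C(X)$.

\begin{lem}\label{restrict}
The restriction to $C(X)$ of a KMS$_\beta$ state $\phi$ on $p_0Ap_0$ is a
$(\beta-1)$-conformal measure $m$, and $\phi$ is determined by $m$.
\end{lem}

\begin{proof}
We use the averaging argument of Powers \cite{P}. Let $h\in B_n\setminus\{e\}$,
and let $F\subset H_n$ be the set of reduced words beginning with a letter from
$B_n$. Then $h(H_n\setminus F)\subset F$ and the sets $y_n^iF$ are pairwise
disjoint, so
\begin{equation}\label{powers}
\Big\|\frac1k\sum_{i=1}^k\lambda_{y_n}^i\lambda_h\lambda_{y_n}^{-i}\Big\|
\leq\frac2{\sqrt k}
\end{equation}
in $C_r^*(H_n)$. Since $H_n$ is a discrete subgroup of $G$, this also holds in the
multiplier algebra of $A$.

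We first extend $\phi$ to $p_nAp_n$. We have $q_0=2^{-n}\sum_w\lambda_wq_n$, where
$w$ runs through $\langle x_1,\dots,x_n\rangle\subset B_n$. So by (\ref{powers}), the
element $b:=k^{-1}\sum_i\lambda_{y_n}^iq_0\lambda_{y_n}^{-i}$ is invertible in
$q_nC_r^*(Q)q_n$ for large $k$. The elements $a_i:=(kb)^{-1/2}\lambda_{y_n}^ip_0$ are
fixed by $\sigma$, and because the $x_j$ and $y_j$ act trivially on $W$, they
satisfy $\sum_ia_ia_i^*=p_n$. Define
\[
\tau(a):=\sum_i\phi(a_i^*aa_i)\quad\text{for }a\in p_nAp_n.
\]
Inserting $\sum_ja_ja_j^*$ between the factors of a product shows that the
positive $\sigma$-invariant functional $\tau$ satisfies the KMS$_\beta$ condition, and
the KMS condition for $\phi$ shows that $\tau$ extends $\phi$. Every KMS
extension is given by this formula, so the extensions for different $n$ agree.

The element $\lambda_{y_n}p_n$ is a $\sigma$-fixed unitary in $p_nAp_n$ which
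commutes with $C(X)$. Thus $\tau$ is invariant under conjugation by it, and
(\ref{powers}) gives
\begin{equation}\label{vanish}
\tau(p_nf\lambda_hp_n)=0\quad\text{for $f\in C(X)$ and $h\in B_n\setminus\{e\}$}.
\end{equation}
Since $q_{n-1}=(q_n+\lambda_{x_n}q_n)/2$, taking $h=x_n$ shows that
\begin{equation}\label{diagonal}
\tau(fq_n)=2^n\int f\,dm.
\end{equation}
Every element of $\overline H$ lies in $B_n\times U_n$ for all large $n$, and
$\tau(p_nf\lambda_gp_n)=0$ when $\deg g\neq0$ by $\sigma$-invariance. So
(\ref{vanish}) and (\ref{diagonal}) determine $\phi$ on a dense subspace.

Finally, let $g\in\Lambda\rtimes\Z$ have degree $k$, let $B\subset X\cap g^{-1}X$ be
clopen, and let $n\geq|k|$. The element $v:=\lambda_g1_Bq_n$ satisfies
$v^*v=1_Bq_n$, $vv^*=1_{gB}q_{n-k}$ and $\sigma_{i\beta}(v)=2^{-k\beta}v$. The KMS
condition and (\ref{diagonal}) give $2^{n-k}m(gB)=2^{-k\beta}2^nm(B)$, which is
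(\ref{conformal}) with $\gamma=\beta-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Normalise Haar measure on $Q$ so that $\vol(U_0)=1$. Let $\mathcal A$ be the dense
$*$-subalgebra of $A$ spanned by the elements $f\lambda_gq_n$, with $f\in C_c(W)$
locally constant. We view its elements as functions from $Q$ to $C_c(W)$.
Evaluation at $e$ extends from $p_0\mathcal Ap_0$ to a conditional expectation
$E:p_0Ap_0\to C(X)$, because it is the coefficient of the vector
$1_{U_0}\otimes1_X$ in the regular representation on $L^2(Q)\otimes C_0(W)$.

Suppose that $\beta\neq1$ and $m$ is a $(\beta-1)$-conformal probability measure.
We claim that the state $m\circ E$ is KMS$_\beta$. Extend $m$ to $W$ using
Theorem~\ref{linear}(c), and put $\tau(a):=\int a(e)\,dm$ for $a\in\mathcal A$.
Then $\tau$ is $\sigma$-invariant, and $\tau(fa)=\tau(af)$ for locally constant
$f\in C_c(W)$. If $g\in Q$ has degree $k$, then conjugation by $g$ multiplies Haar
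measure on $Q$ by $2^k$, so $(\lambda_ga\lambda_g^*)(e)=2^{-k}g\cdot a(e)$. Hence
\[
\tau(\lambda_ga\lambda_g^*)=2^{-k}2^{-k(\beta-1)}\tau(a)=2^{-k\beta}\tau(a).
\]
Replacing $a$ by $a\lambda_g$ gives
$\tau(\lambda_ga)=\tau(a\sigma_{i\beta}(\lambda_g))$, and averaging over $g\in U_n$
gives $\tau(q_na)=\tau(aq_n)$. So $\tau$ satisfies the KMS$_\beta$ condition on
$\mathcal A$, which proves the claim.

By Lemma~\ref{restrict}, the map $m\mapsto m\circ E$ and restriction to $C(X)$ are
mutually inverse for each $\beta\neq1$. Both are affine and weak$^*$ continuous,
so the result follows from Theorem~\ref{linear}(b).
\end{proof}

\section{Semi-direct products and examples}\label{exs}

The pairs in \cite{BC} and \cite{LR} have the form $(N\rtimes Q,M)$ with $M$ normal
in $N$. At the cost of one more exceptional temperature, we can stay in this class, and even take $N$
abelian.

\begin{thm}\label{abelian}
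For every simplex bundle $\cS$ there is a Hecke pair $(N\rtimes Q,M)$, with $N$
abelian, $M\subset N$ and $N\rtimes Q$ finitely generated, such that the KMS bundle
of the reduced Hecke $C^*$-algebra is isomorphic to $\cS$ over $\R\setminus\{0,1\}$.
Both the full and the reduced algebra have KMS$_\beta$ states precisely when
$\beta\in\{0,1\}$ or $\cS_\beta\neq\emptyset$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{linear} to $\cS$. Let $W':=W\times\F_2((\pi))$ and
$X':=X\times\F_2[[\pi]]$, and let $u$ act on the second factor as multiplication by
$\pi$. Write $V'$ for the dual of $W'$, $L'$ for the annihilator of $X'$, and $F$
for the span of the coefficient functionals on $\F_2((\pi))$. Let $\Lambda'$ be
generated by $\Lambda$, the invertible finitary matrices acting on $\F_2((\pi))$,
and the shears
\[
(\xi,\zeta)\mapsto(\xi+\langle\zeta,f\rangle\eta,\ \zeta),
\]
where $f\in F$ and $\eta$ runs through the $\langle u\rangle$-translates of two point masses, one
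with dense orbit in $Z_+$ and one with dense orbit in $Z_-$. The finitary group is
generated by the $\langle u\rangle$-conjugates of two elementary matrices, and is transitive on
$F\setminus\{0\}$. So $\Lambda'\rtimes\Z$ is finitely generated, and so is its
module $N:=V_c\times F$. The group $\Lambda'$ preserves Haar measure on $W'$,
whereas $u$ multiplies it by $1/2$.

For each nonzero $f\in F$, the group $\Lambda'$ contains the transvections
$w\mapsto w+\langle w,f\rangle\eta$ for all $\eta$ in a dense subgroup of
$\ker f\subset W'$. Thus on each set $\{w\in X':\langle w,f\rangle=1\}$, a
$\gamma$-conformal probability measure $m$ is a multiple of Haar measure. Any two
nonempty sets of this form meet, so $m$ is a multiple of Haar measure on
$X'\cap\{\zeta\neq0\}$. Applying $u$ shows that the multiple is zero unless $\gamma=1$. So for
$\gamma\neq0,1$ the conformal measures are those of Theorem~\ref{linear}. For
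$\gamma=0$ and $\gamma=1$ we have the conformal measures $\delta_0$ and Haar measure.

Now let $Q:=(\Lambda'*\langle y_j:j\in\Z\rangle)\rtimes\Z$, where the $y_j$ are free
generators which are shifted by $\Z$ and act trivially on $V'$, and let
$M:=N\cap L'$. Then $N\rtimes Q$ is dense in $V'\rtimes Q$, and $|g|=2^{\deg g}$.
Applying the KMS condition to $\lambda_g1_B$ shows that a KMS$_\beta$ state on
either Hecke $C^*$-algebra restricts to a $\beta$-conformal measure $m$ on $X'$.
For the reduced algebra, such a state vanishes on $1_{X'}f\lambda_h1_{X'}$ whenever
$h\neq e$. This follows from invariance if $\deg h\neq0$, and otherwise from
(\ref{powers}), with any $y_n$ which does not occur in $h$. So the state is
$m\circ E$. Conversely, for each measure $m$ listed above, the computation in the
proof of Theorem~\ref{main} shows that $m\circ E$ is KMS$_\beta$; the factor
$2^{-k}$ is now absent because $Q$ is discrete. These states lift to the full
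algebra.
\end{proof}

\begin{cor}\label{spectra}
A subset $J$ of $\R$ is the set of inverse temperatures of the KMS states on some
reduced Hecke $C^*$-algebra if and only if $J$ is closed and contains $1$. It is
the corresponding set for some full Hecke $C^*$-algebra if and only if it is
closed and contains $0$ and $1$.
\end{cor}

\begin{proof}
The set is closed because the algebras are unital \cite[5.3.23]{BR}, and it contains
$1$ by \cite[Proposition~4]{BC}. The trivial representation gives a character of
the full algebra, and averaging it over $\sigma$ with an invariant mean gives a
KMS$_0$ state. For the converses, apply Theorems~\ref{main} and~\ref{abelian} to
$J\times C$, where $C$ is a single point.
\end{proof}

\begin{examples}
(a) Given a sequence $(C_n)$ of metrisable Choquet simplices, there is a Hecke
pair whose reduced algebra has KMS simplex $C_n$ at $\beta=n+1$ for each $n\geq1$, and
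no KMS states at any other $\beta\neq1$. To see this, embed the $C_n$ affinely in the Hilbert
cube and apply Theorem~\ref{main}.

(b) Let $J$ be a Cantor set not containing $1$, and take
$\cS=(\R\times\{1/2\})\cup(J\times[0,1])$. We obtain a pair with exactly two
extremal KMS$_\beta$ states for $\beta\in J$, and a unique KMS$_\beta$ state for
every other $\beta\neq1$. So a finitely generated pair can have uncountably many
phase transitions.
\end{examples}

\begin{remark}
The Ore hypothesis of \cite{LR} cannot be added to Theorem~\ref{abelian}. If $M$ has
index $n>1$ in one of its conjugates, then the Hecke algebra contains an isometry
$v$ with $\sigma_t(v)=n^{it}v$. A KMS$_\beta$ state then satisfies
$n^{-\beta}=\phi(vv^*)\leq1$, which forces $\beta\geq0$. We do not know which bundles
over $[0,\infty)$ are realised by the pairs of \cite{LR}.
\end{remark}

\end{document}
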